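# Beyond the all-gluon approximation: the CP information of gluon-fusion $H\to\gamma\gamma$ plus jets in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jets produced with a Higgs boson probe the interference of its CP-even ($a_t$) and CP-odd ($b_t$) couplings to gluons. The most recent study of this interference uses an analytic observable that treats every parton as a gluon and stops at three jets, and needs neural networks to do better. We show that, at leading order in the heavy-top limit, the two- and three-jet interference in every partonic channel follows from ordinary QCD squared amplitudes at complex momenta. For two jets it is the dijet matrix element at a complex rapidity difference, and is independent of the jet energies. For three jets it is a sum of at most 25 explicit terms, and a similar expansion holds at any multiplicity. The resulting observables lose none of the hard-process information. With parton flavors known and in the published binning, the fraction retained analytically in three-parton events rises from 82% to 90%, the value for the exact ratios. For reconstructed events we derive a sharp lower bound on the information gained by resolving the diphoton mass. Under stated assumptions on the mass shapes and the purity, it lowers the best nominal statistical half-width on $b_t$ at $300\,\mathrm{fb}^{-1}$ from 0.204 to at most 0.171.

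## 1 Introduction

A sizable CP-odd part of the top Yukawa coupling is still allowed by direct measurements, which exclude mixing angles above $38^\circ$ [1]. In the heavy-top limit this coupling generates the interaction

$$
\mathcal L_{\rm eff}=\frac{\alpha_s}{12\pi v}H\left[a_t\,G^a_{\mu\nu}G^{a\mu\nu}+\tfrac32 b_t\,G^a_{\mu\nu}\widetilde G^{a\mu\nu}\right],\tag{1}
$$

with $(a_t,b_t)=(1,0)$ in the Standard Model (SM). The squared matrix element is $a_t^2w_E+a_tb_tw_I+b_t^2w_O$, and the optimal observables [2] are $\mathcal O_1=w_I/w_E$ and $\mathcal O_2=w_O/w_E$.

The classic probe of $w_I$ is the azimuthal angle between two jets [3]. Ref. [4] extended it to multijet events by grouping the jets, and ref. [5] replaced it with trained classifiers. Kafle et al. [6] recently found that three-parton events carry two thirds of the information on $b_t$. In these events the two leading jets retain 41% of it, an observable built from $gg\to Hggg$ retains 82%, and transformer networks retain 90%. Their full $H\to\gamma\gamma$ analysis gives statistical half-widths of 0.254, 0.220 and 0.204 for these three choices. We take that study as our benchmark. It leaves the quark channels and a fourth jet open, and its nominal fit integrates over a 10 GeV window in $m_{\gamma\gamma}$.

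The amplitudes themselves are known for two jets [7] and three jets [8]. They follow at any multiplicity from the maximally helicity violating (MHV) rules [9–11], and ref. [12] evaluates all three-jet channels numerically with full quark masses. For two jets, only the helicity-conserving amplitudes depend on the CP phase [7, 13], and Field [14] found compact expressions for the difference between the scalar and pseudoscalar squared amplitudes. Ref. [14] is the closest precursor of our two-jet formula. We have not found the relation to pure QCD, or a summed three-jet formula, in the literature.

Our results are as follows.

- For two jets, $w_I$ is the imaginary part of the QCD $2\to2$ squared amplitude at complex kinematics, eq. (5).
- For three jets, one formula gives $w_I$ in every channel from the QCD $2\to3$ squared amplitude, eq. (11).
- For $N$ jets, $w_I$ is a sum of terms in which the energies enter only through the masses and axes of $N-2$ groups of partons, eq. (13).
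- Subdividing the mass window raises the information of any template fit by at least a factor fixed by the response of that fit to the continuum normalization, eqs. (17) and (18). Using the mass shape is standard practice [15]. Our contribution here is the bound.

We perform no simulation, and all simulated inputs come from ref. [6]. Section 2 states the amplitude rules, section 3 derives the observables and section 4 the bound. Section 5 compares with the benchmark, and section 6 concludes. The appendices contain the QCD input and cross-checks.

## 2 Signal process and amplitudes

Splitting $G_{\mu\nu}$ into self-dual and anti-self-dual parts [10] gives

$$
\mathcal M=c^*A+c\,\bar A,\qquad c=a_t+\tfrac32 i\,b_t ,
$$

where $\bar A$ is the parity image of $A$. Which term carries $c^*$ depends on the sign convention for $\widetilde G$. We choose it so that the large-rapidity limit agrees with ref. [6].

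Define $D=\sum(|A|^2+|\bar A|^2)$ and $Z=\sum A\bar A^*$, where the sums run over colors and helicities and include the initial-state average. Then $\sum|\mathcal M|^2=|c|^2D+2\,\mathrm{Re}(c^{*2}Z)$, so that

$$
w_E=D+2\,\mathrm{Re}Z,\qquad w_I=6\,\mathrm{Im}Z,\qquad w_O=\tfrac94(D-2\,\mathrm{Re}Z),\tag{2}
$$

$$
\mathcal O_1=\frac{6\,\mathrm{Im}Z}{w_E},\qquad \mathcal O_2=\frac94-\frac{9\,\mathrm{Re}Z}{w_E}.\tag{3}
$$

The SM weight $w_E$ is known [7, 8, 11], so both observables follow from the single function $Z$.

We take all partons outgoing, with $p_r=\lambda_r\tilde\lambda_r$ and $s_{rs}=\langle rs\rangle[sr]$. For real momenta, $\tilde\lambda_r=\pm\lambda_r^*$ and

$$
\lambda_r\propto(1,z_r),\qquad z_r=e^{y_r+i\phi_r}.
$$

The beam partons have $\lambda_a\propto(0,1)$ and $\lambda_b\propto(1,0)$. For a group $S$ of partons, which may include incoming ones, we define

$$
P_S=\sum_{r\in S}p_r,\qquad \kappa_S=\sum_{r\in S}\lambda_r[r\xi],
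$$

with a fixed generic spinor $\xi$. We call the direction of $\kappa_S$ the axis of the group. Overall couplings are dropped.

We use the MHV rules of refs. [10, 11] in the following form.

1. $A$ vanishes if fewer than two partons have negative helicity.
2. With exactly two, $A$ equals the color-dressed QCD MHV amplitude $V(\lambda)$, written in Parke–Taylor form without imposing momentum conservation. The only two-parton case is $V\propto\delta^{ab}\langle12\rangle^2$ for two gluons.
3. With $k$ negative helicities, $A$ is a sum of trees with $k-1$ vertices $V$, one of which absorbs the Higgs momentum. A line that separates a group $S$ from that vertex carries the propagator $1/P_S^2$ and the spinor $\kappa_S$. The sum does not depend on $\xi$.

For gluons these rules are derived in ref. [16]. Ref. [11] extends them to quarks and checks them for up to five partons, which covers sections 3.1 and 3.2.

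The parity images of the rules give $\bar A$ in terms of anti-MHV vertices $\bar V(\tilde\lambda)$. We write $V^\dagger=\bar V^*$. It is a rational function of the $\lambda_r$ alone.

## 3 CP-sensitive observables

Let $B_4$ and $B_5$ denote the squared QCD tree amplitudes for the same four or five partons without the Higgs boson, summed and averaged as above, with $g_s=1$. They are rational functions of the $s_{rs}$, homogeneous of degree $0$ and $-1$ [17, 18].

### 3.1 Two-jet observables

For any four partons, define the complex invariants

$$
x_{12}=x_{34}=\langle12\rangle\langle34\rangle,\quad x_{13}=x_{24}=\langle13\rangle\langle42\rangle,\quad x_{14}=x_{23}=\langle14\rangle\langle23\rangle .\tag{4}
$$

The Schouten identity gives $x_{12}+x_{13}+x_{14}=0$. For $ab\to H\,1\,2$ they correspond to $s:t:u=(z_1-z_2):z_2:-z_1$. In every channel,

$$
\boxed{\,Z^{(2)}=B_4(s=\omega-1,\ t=1,\ u=-\omega),\qquad \omega=\frac{z_1}{z_2}=e^{\Delta y+i\Delta\phi}.\,}\tag{5}
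$$

To prove this, note that by rule 1 only configurations with two helicities of each sign contribute. Hence $Z^{(2)}=\sum VV^\dagger$, which is a Lorentz-invariant rational function of the four $\lambda_r$. For a parton of helicity $h_r$, $V$ has degree $-2h_r$ in $\lambda_r$ and $V^\dagger$ has degree $+2h_r$. The product is therefore unchanged when any $\lambda_r$ is rescaled, and depends only on the cross ratio $\omega$.

Now evaluate this function on real $2\to2$ kinematics. There $V$ and $\bar V$ are the same QCD amplitude, so $\sum VV^\dagger=B_4$, and $\omega=-u/t$ covers the negative real axis. Two rational functions that agree on a half-line are identical, which proves eq. (5).

The same argument applies with a color operator inserted. It shows that $\sum V^\dagger\,\mathbf T_r\!\cdot\!\mathbf T_s\,V$ is the color-correlated QCD squared amplitude $B_4^{rs}$ at the invariants (4).

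Table 1 lists the main channels, and the others follow in the same way from ref. [17].

**Table 1.** The two-jet function $Z^{(2)}$. In the first two rows, jet 1 has the flavor of parton $a$.

| Channel | $Z^{(2)}$ |
|---|---|
| $qq'\to Hqq'$ | $\frac49(2\omega^2-2\omega+1)$ |
| $qg\to Hqg$ | $(2\omega^2-2\omega+1)\left[1+\frac{4}{9\omega(\omega-1)}\right]$ |
| $gg\to Hgg$ | $\frac92\,\frac{(\omega^2-\omega+1)^3}{\omega^2(\omega-1)^2}$ |
| $gg\to Hq\bar q$ | $-(1+\omega^2)\left[\frac1{6\omega}+\frac{3}{8(\omega-1)^2}\right]$ |

At large $\Delta y$ the first three entries are proportional to $\omega^2$, which gives the familiar $w_I\propto\sin2\Delta\phi$. Eq. (5) holds throughout phase space, and contains neither the jet energies nor $m_H$.

### 3.2 Optimal observables for Higgs plus three jets

Split the five partons into a pair $\{i,j\}$ and a triple $\{k,l,m\}$. For any spinor $\kappa$, define

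$$
\begin{aligned}
x_{ij}&=0, & x_{ik}&=\langle ik\rangle\langle\kappa j\rangle\langle lm\rangle,\\
x_{lm}&=\langle ij\rangle\langle\kappa k\rangle\langle lm\rangle,\qquad & x_{jk}&=\langle jk\rangle\langle i\kappa\rangle\langle lm\rangle ,
\end{aligned}\tag{6}
$$

with the other invariants obtained by cycling $(k,l,m)$. The pole of $B_5$ in $s_{ij}$ is at most simple (appendix A), so we can set

$$
R_{ij}(\kappa)=\big[s_{ij}B_5\big]_{s_{rs}=x_{rs}} .\tag{7}
$$

When a gluon $m$ becomes soft,

$$
B_5\to-4\sum_{r<s}\frac{s_{rs}}{s_{rm}s_{sm}}\,B_4^{rs},\tag{8}
$$

where $r,s$ run over the set $\hat m$ of the other four partons. With $B_4^{rs}$ evaluated at the invariants (4) of that set, define

$$
R_m(\kappa)=4\sum_{r<s}e_{rs}B_4^{rs},\tag{9}
$$

$$
e_{rs}=\frac{\langle rs\rangle^2\langle\kappa m\rangle^2}{\langle rm\rangle\langle sm\rangle\langle r\kappa\rangle\langle s\kappa\rangle}.\tag{10}
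$$

Then, in every channel,

$$
\boxed{\,Z^{(3)}=\sum_{i<j}\left[\frac{R_{ij}(\kappa_{ij})}{P_{ij}^2}+\frac{R_{ij}(\kappa_{klm})}{P_{klm}^2}\right]+\sum_{\text{gluons }m}\frac{R_m(\kappa_{\hat m})}{P_{\hat m}^2}.\,}\tag{11}
$$

The flavors enter only through $B_5$. We derive eq. (11) in four steps.

**Helicity sum.** By rule 1, only configurations with two or three negative helicities contribute. Reversing all helicities exchanges the partial amplitudes of $A$ with the complex conjugates of those of $\bar A$, up to a common phase. The color matrix is real and symmetric, so the two classes contribute equally. Thus

$$
Z^{(3)}=2\sum\nolimits' A\,V^\dagger,\qquad B_5=2\sum\nolimits'\bar V\,V^\dagger,\tag{12}
$$

where the prime selects three negative helicities. The second relation is an identity between rational functions, so it extends to complex momenta that sum to zero. By rule 3, $A$ has one term for each group of two, three or four partons.

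**Groups of two and three.** For both $S=\{i,j\}$ and $S=\{k,l,m\}$, the numerator of the diagram is

$$
\mathcal N(\kappa)=\sum_{\rm internal\ states}V(i,j,\kappa)\,V(\kappa,k,l,m)
$$

at $\kappa=\kappa_S$, because a vertex has the same form with and without the Higgs boson.

We now construct complex QCD momenta $\lambda_r\mu_r$ at which $\mathcal N$ is a residue. Choose a generic solution $\nu,\mu_k,\mu_l,\mu_m$ of

$$
\kappa\nu+\lambda_k\mu_k+\lambda_l\mu_l+\lambda_m\mu_m=0,
$$

and set $\mu_i=\nu\langle\kappa j\rangle/\langle ij\rangle$ and $\mu_j=\nu\langle i\kappa\rangle/\langle ij\rangle$. The Schouten identity gives $\lambda_i\mu_i+\lambda_j\mu_j=\kappa\nu$. The five momenta therefore sum to zero, and $s_{ij}=0$.

Contracting the defining equation with pairs of spinors gives $[\nu\mu_k]=\tau\langle lm\rangle$ and $[\mu_l\mu_m]=\tau\langle\kappa k\rangle$, and cyclically, with one constant $\tau$. The invariants of this point are thus those of eq. (6), up to a common factor. That factor drops out of $s_{ij}B_5$, which has degree zero.

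At this point the QCD amplitude $\bar V$ factorizes on the pole $s_{ij}=0$. Since $\mu_i\propto\mu_j$, its three-point factor is MHV, and every nonzero four-point tree is MHV. Hence $s_{ij}\bar V\to\mathcal N(\kappa)$. The factor $V^\dagger$ depends only on the $\lambda_r$, which we have not changed. Eq. (12) then gives $2\sum'\mathcal NV^\dagger=R_{ij}(\kappa)$, which is the first sum in eq. (11).

**Groups of four.** For $S=\hat m$, the Higgs vertex is the two-gluon vertex proportional to $\langle m\kappa\rangle^2$. Parton $m$ is therefore a gluon of negative helicity, and the internal gluon has positive helicity at the other vertex.

A positive-helicity gluon factorizes exactly from a Parke–Taylor amplitude, through its eikonal current [18]. We apply this to $\kappa$ in $V$ and to $m$ in $V^\dagger$, using each as the gauge reference of the other. The two currents are

$$
\sum_s\mathbf T_s\frac{\langle sm\rangle}{\langle s\kappa\rangle\langle\kappa m\rangle}\qquad\text{and}\qquad\sum_r\mathbf T_r\frac{\langle r\kappa\rangle}{\langle rm\rangle\langle m\kappa\rangle}.
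$$

With $u_r=\langle r\kappa\rangle/\langle rm\rangle$ and a numerical constant $\eta$, the numerator of this term is

$$
\eta\sum_{r,s}\frac{u_r}{u_s}B_4^{rs}=\eta\sum_{r<s}\frac{(u_r-u_s)^2}{u_ru_s}B_4^{rs}=\eta\sum_{r<s}e_{rs}B_4^{rs}.
$$

The first equality uses color conservation, $\sum_{r,s}B_4^{rs}=0$, and the second uses the Schouten identity.

**The constant $\eta$.** Independence of $\xi$ fixes $\eta$. Take $i\in\hat m$ and let $T=\hat m\setminus\{i\}$. Only the groups $T$ and $\hat m$ give a pole in

$$
\delta=\langle i\kappa_T\rangle=\langle i\kappa_{\hat m}\rangle .
$$

At $\delta=0$ we have $\kappa_T=\gamma\lambda_i$ and $\kappa_{\hat m}=\gamma'\lambda_i$. For a spinor $\chi$ with $[\chi\xi]=1$, we can then write $P_T=\gamma\lambda_i\chi+\lambda'\xi$ and $P_{\hat m}=\gamma'\lambda_i\chi+\lambda''\xi$, where $\lambda''-\lambda'\propto\lambda_i$. Taking determinants gives $\gamma/P_T^2=\gamma'/P_{\hat m}^2$.

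In eq. (6) for the pair $\{i,m\}$, all invariants of $m$ vanish with $\delta$, so eq. (8) applies. With $X=\sum_{k\in T}B_4^{ik}\langle ik\rangle\langle im\rangle/\langle km\rangle$, the singular parts are

$$
R_{im}(\kappa_T)\simeq-4\sum_{k\in T}\frac{x_{ik}}{x_{mk}}B_4^{ik}\simeq\frac{4\gamma X}{\delta},\qquad \eta\sum_{r<s}e_{rs}B_4^{rs}\simeq-\frac{\eta\gamma'X}{\delta}.
$$

After division by the propagators, these cancel only for $\eta=4$. This completes the derivation of eq. (11).

### 3.3 Any number of jets

Root each tree of rule 3 at its Higgs vertex. Its internal lines then define a family $\mathcal S$ of groups, any two of which are nested or disjoint. Each group contains at least two partons and omits at least one. Conversely, every such family determines a tree.

Let $V_{\mathcal S}$ be the product of the vertices of this tree, summed over internal states. Define $V^\dagger_{\mathcal S}$ in the same way for $\bar A^*$, using the conjugate reference spinor. For $N$ jets,

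$$
Z^{(N)}=\sum_{|\mathcal S|+|\mathcal S'|=N-2}\ \frac{\sum V_{\mathcal S}V^\dagger_{\mathcal S'}}{\prod_{S\in\mathcal S}P_S^2\ \prod_{S\in\mathcal S'}P_S^2}.\tag{13}
$$

Indeed, with $k$ negative helicities among $N+2$ partons, $A$ has $k-2$ propagators and $\bar A$ has $N-k$.

As in section 3.1, each numerator has degree zero in every $\lambda_r$. It also has degree zero in every $\kappa_S$, because the two ends of a line carry opposite helicities. It is therefore a rational function of the parton directions and the group axes alone.

Ref. [4] uses one grouping of the jets, which becomes exact at large rapidity separations. Eq. (13) is a finite sum over groupings that is exact everywhere. For $N\ge4$ it is a direct reorganization of the MHV rules, and we have not reduced it to QCD squared amplitudes.

### 3.4 Optimal observables from reconstructed jets

When the flavors are unknown, we sum as usual over their assignments $f$ to the labeled partons, weighted by the products $\ell_f$ of parton densities:

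$$
\overline{\mathcal O}_1=\frac{W_I}{W_E}=\frac{6\sum_f\ell_f\,\mathrm{Im}Z_f}{\sum_f\ell_f\,w_{E,f}},\tag{14}
$$

and similarly for $\overline{\mathcal O}_2$. In any bin, the Cauchy–Schwarz inequality gives $(\int W_I)^2/\int W_E\le\int W_I^2/W_E$. No function of the parton momenta, including the all-gluon observable, therefore carries more Fisher information at the SM point than eq. (14).

The all-gluon observable can even have the wrong sign. For two nearby jets in a gluon–gluon collision, $\omega\to1$, and table 1 gives

$$
Z_{gg\to Hgg}+2n_fZ_{gg\to Hq\bar q}\simeq\frac{3\,(3-n_f)}{2\,(\omega-1)^2}.\tag{15}
$$

For $n_f=4$, as in ref. [6], this is $-\frac13$ times the all-gluon value. The cause is the known opposite spin correlation of $g\to gg$ and $g\to q\bar q$ [19].

Eq. (5) also simplifies the detector-level problem. Suppose that the response changes the energies of two jets arbitrarily but preserves their directions. Then $Z_f(\omega)$ can be taken out of the integral over the true energies. The numerator of eq. (14) keeps its form, with $\ell_f$ replaced by a smeared, positive weight. This does not cover recoil against additional radiation, which changes the directions.

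## 4 Statistical method

Consider a template fit with bins $k$ that are paired under the azimuthal reflection $\phi\to-\phi$. Let $I_k$ be the interference yield, $H_k$ the SM yield of all Higgs processes and $C_k$ the continuum yield. At the SM point, the Fisher information and the asymptotic half-width are

$$
F=\sum_k\frac{I_k^2}{H_k+C_k},\qquad\sigma(b_t)=F^{-1/2}.
$$

Since $I_k$ is odd under the reflection, $b_t$ has no off-diagonal Fisher element with any parameter whose effect is even. This includes $a_t$ and the parameters of the mass shapes.

Let $\pi_k$ be the share of $F$ in bin $k$. Define the Higgs fraction $r_k=H_k/(H_k+C_k)$ and its average $\bar r=\sum_k\pi_kr_k$.

Now divide each bin into mass intervals $j$. Suppose that these receive fractions $\alpha_j>0$ of the Higgs events, including the interference, and $\beta_j>0$ of the continuum. The information becomes

$$
F'=\sum_{k,j}\frac{\alpha_j^2I_k^2}{\alpha_jH_k+\beta_jC_k}=F\sum_k\pi_kG(r_k),\qquad G(r)=\sum_j\frac{\alpha_j^2}{r\alpha_j+(1-r)\beta_j}.\tag{16}
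$$

For $\alpha\ne\beta$ the function $G$ is strictly convex, with $G(1)=1$ and $G'(1)=\sum_j(\beta_j-\alpha_j)=0$. It is therefore decreasing and larger than one for $r<1$. Jensen's inequality gives

$$
F'\ge G(\bar r)\,F .\tag{17}
$$

The average $\bar r$ can be bounded without access to the templates. Suppose that scaling the continuum by $k_C>1$ multiplies $\sigma(b_t)$ by $K$. A second use of Jensen's inequality gives

$$
\frac1{K^2}=\sum_k\frac{\pi_k}{1+(k_C-1)(1-r_k)}\ge\frac1{1+(k_C-1)(1-\bar r)},
$$

and hence

$$
\bar r\le1-\frac{K^2-1}{k_C-1}.\tag{18}
$$

Eqs. (17) and (18) both become equalities when all $r_k$ are equal. No stronger bound therefore follows from $K$ and the mass fractions alone.

## 5 Results

### 5.1 Information at the level of the hard partons

With the flavors known, eqs. (3), (5) and (11) are the exact ratios. The information they retain is therefore the value reported for those ratios in ref. [6], shown in table 2.

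**Table 2.** Fraction of the hard-process information retained. Binned values use $16\times8$ bins and are taken from ref. [6]. The last three rows use flavor information.

| Observable | All events | Three partons |
|---|---|---|
| Two leading jets [6] | 0.502 | 0.411 |
| All-gluon, up to three jets [6] | 0.802 | 0.817 |
| Learned [6] | 0.884 | 0.899 |
| This work, same binning | 0.888 | 0.902 |
| This work, unbinned | 1 | 1 |

The closed forms remove the whole gap between the analytic and the learned observables at this level, and they need no training. Their small excess over the networks lies within the statistical uncertainty of the benchmark.

### 5.2 Expected constraints

The networks and the classifier of ref. [6] rescale every event to $m_{\gamma\gamma}=125$ GeV, so the nominal fit does not use the mass inside the window. We divide $|m_{\gamma\gamma}-125\,\mathrm{GeV}|$ at 1.54 and 3 GeV, and make three assumptions.

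1. Higgs events in every template bin have the mass fractions $\alpha=(0.68,0.26,0.06)$. These correspond to the published resolution, $\sigma_{68}=1.54$ GeV, and to the 94% acceptance of the range 122–128 GeV.
2. The continuum is linear in $m_{\gamma\gamma}$ across the window, with any slope in each bin. Then $\beta=(0.308,0.292,0.400)$.
3. The templates have $\bar r\le0.23$.

The third assumption rests on eq. (18). Ref. [6] reports that $k_C=1.2$ widens its interval by 8%. Allowing for rounding, $K\ge1.075$, which gives $\bar r\le0.222$. That test used the benchmark's alternative classifier and does not name the observable, so carrying it over to the nominal templates is an assumption.

With these inputs, $G(0.23)=1.175+0.237+0.011=1.42$. For the learned observables, eq. (17) then gives

$$
\sigma(b_t)\le0.171\qquad(300\,\mathrm{fb}^{-1},\ \text{statistical}),\tag{19}
$$

compared with 0.204. The best nominal analysis of ref. [6] would need at least 42% more luminosity to match this, and its two-jet reference would need at least 2.2 times the luminosity.

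### 5.3 Stability of the results

Table 3 shows that the bound depends weakly on the third assumption. Even $\bar r=0.5$ gives a half-width below 0.197, the value that ref. [6] obtains by lowering the jet threshold to 20 GeV.

**Table 3.** Upper bounds on the statistical $\sigma(b_t)$ at $300\,\mathrm{fb}^{-1}$, without pileup, after subdividing the mass window. The bounds are rounded up.

| Templates | Ref. [6] | $\bar r\le0.23$ | $\bar r\le0.30$ | $\bar r\le0.50$ |
|---|---|---|---|---|
| Two leading jets | 0.254 | 0.213 | 0.219 | 0.233 |
| All-gluon, up to three jets | 0.220 | 0.185 | 0.190 | 0.202 |
| Learned | 0.204 | **0.171** | 0.176 | 0.187 |

Ref. [6] also tests a cut to 122–128 GeV in its two-jet analysis, and finds a 12% narrower interval. In our notation this cut multiplies the information of a bin by $0.94^2/(0.60+0.34r)$. A common value $r=0.25$ reproduces the 12%, close to the value used above.

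The cut thus already captures much of the gain, and would give 0.180 if the 12% carried over to the learned observables. The three-interval fit is better than the cut for every template, because the cut amounts to merging its first two intervals and discarding the third.

## 6 Conclusions and outlook

The CP dependence of gluon-fusion Higgs boson production with jets is contained in one complex function. For two and three jets we have expressed this function, in all partonic channels, through QCD squared amplitudes at complex momenta. This removes the all-gluon approximation of ref. [6] and raises the information retained analytically in three-parton events from 82% to 90% in the same binning. Eq. (13) extends the construction to any number of jets.

These formulas hold at leading order in the heavy-top limit. We have not determined how the new observables perform after the parton shower and the detector, and we do not claim that they surpass the networks there.

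The improvement for reconstructed events, from 0.204 to at most 0.171, comes from the diphoton mass. It is an asymptotic bound under the three assumptions of section 5.2. It includes neither pileup nor the 3% widening that ref. [6] finds from systematic uncertainties.

**Outlook.** Evaluating eq. (16) on the benchmark templates would remove the assumption on $\bar r$. A sample merged with four hard partons, analyzed with eq. (13), would measure the information in a fourth jet.

## A The QCD squared amplitudes

We list the five-parton results of ref. [18], summed over colors and helicities with all partons outgoing. To obtain $B_5$, multiply by the initial-state average and by $-1$ for each incoming fermion. The $B_4^{rs}$ are read off from eq. (8).

For five gluons, with a sum over the 12 orderings that are distinct up to rotation and reflection,

$$
864\sum_{r<s}s_{rs}^4\ \sum_{\rm orderings}\frac1{s_{12}s_{23}s_{34}s_{45}s_{51}}.
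$$

For $q\bar qggg$, with gluons $1,2,3$ and $E_k=s_{q\bar q}/(s_{qk}s_{\bar qk})$,

$$
\frac{144}{s_{q\bar q}}\sum_ks_{qk}s_{\bar qk}(s_{qk}^2+s_{\bar qk}^2)\left[\sum_{S_3}\left(\frac1{s_{q1}s_{12}s_{23}s_{3\bar q}}-\frac{E_3}{9\,s_{q1}s_{12}s_{2\bar q}}\right)+\frac{10}{81}\frac{E_1E_2E_3}{s_{q\bar q}}\right].
$$

For $q_1\bar q_2Q_3\bar Q_4g_5$, with $E_{rs}=s_{rs}/(s_{r5}s_{s5})$,

$$
\frac{16}3\,\frac{s_{13}^2+s_{24}^2+s_{14}^2+s_{23}^2}{s_{12}s_{34}}\big[7(E_{14}+E_{23})+2(E_{13}+E_{24})-E_{12}-E_{34}\big].
$$

For identical quarks, add the same expression with $2\leftrightarrow4$ and the term

$$
-\frac{16}9\,\frac{(s_{13}^2+s_{24}^2)(s_{13}s_{24}-s_{12}s_{34}-s_{14}s_{23})}{s_{12}s_{34}s_{14}s_{23}}\big[10(E_{13}+E_{24})-E_{12}-E_{34}-E_{14}-E_{23}\big].
$$

## B Cross-checks of the three-jet formula

**Spurious poles.** Section 3.2 used one family of poles in $\xi$ to fix $\eta$. The other two families must cancel with no free constant.

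At $\langle k\kappa_{ij}\rangle=0$, write $\kappa_{ij}=\gamma\lambda_k$ and $\kappa_{ijk}=\gamma'\lambda_k$. The invariants (6) for the pairs $\{i,j\}$ and $\{l,m\}$ are then $\gamma x^0$ and $-\gamma'x^0$ for a common point $x^0$. Near the pole, the two vanishing invariants are equal. Since $s_{ij}s_{lm}B_5$ has degree one, the total residue is proportional to $\gamma/P_{ij}^2-\gamma'/P_{ijk}^2=0$.

At $[i\xi]=0$, for a gluon $i$, eq. (8) gives a residue proportional to $\sum_{j,k}B_4^{jk}\langle jk\rangle/(\langle ij\rangle\langle ik\rangle)$. This vanishes by antisymmetry.

**Soft gluon.** As $p_5\to0$, the groups $\{i,5\}$ dominate eq. (11) and give

$$
-4\sum_{i\ne k}B_4^{ik}\frac{\langle ik\rangle[i\xi]}{s_{i5}\langle5k\rangle[5\xi]}=-4\sum_{i<k}\frac{s_{ik}}{s_{i5}s_{k5}}B_4^{ik},
$$

where we used the Schouten identity. This is the eikonal factor acting on the two-jet result (5), as required.

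## References

[1] ATLAS Collaboration, arXiv:2606.04855.

[2] D. Atwood and A. Soni, Phys. Rev. D 45 (1992) 2405; M. Diehl and O. Nachtmann, Z. Phys. C 62 (1994) 397.

[3] T. Plehn, D. Rainwater and D. Zeppenfeld, Phys. Rev. Lett. 88 (2002) 051801; G. Klämke and D. Zeppenfeld, JHEP 04 (2007) 052.

[4] J. R. Andersen, K. Arnold and D. Zeppenfeld, JHEP 06 (2010) 091.

[5] H. Bahl, E. Fuchs, M. Hannig and M. Menen, arXiv:2309.03146.

[6] P. Kafle, K. Mohan, M. Yanez, N. Parekh, J. Huston and K. Xie, arXiv:2611.37733.

[7] R. P. Kauffman, S. V. Desai and D. Risal, hep-ph/9610541; R. P. Kauffman and S. V. Desai, hep-ph/9808286.

[8] V. Del Duca, A. Frizzo and F. Maltoni, JHEP 05 (2004) 064.

[9] F. Cachazo, P. Svrček and E. Witten, JHEP 09 (2004) 006.

[10] L. J. Dixon, E. W. N. Glover and V. V. Khoze, hep-th/0411092.

[11] S. D. Badger, E. W. N. Glover and V. V. Khoze, hep-th/0412275.

[12] A. Bhattacharya, F. Campanario, M. Kubocz, T. Figy, T. Kushimo and I. Rosario, arXiv:2610.37627.

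[13] M. J. Dolan, P. Harris, M. Jankowiak and M. Spannowsky, arXiv:1406.3322.

[14] B. Field, hep-ph/0208262.

[15] R. Barlow, J. Comput. Phys. 72 (1987) 202; J. Pretz and J.-M. Le Goff, arXiv:0811.1426.

[16] R. Boels and C. Schwinn, arXiv:0805.1197; T. Cohen, H. Elvang and M. Kiermaier, arXiv:1010.0257.

[17] R. K. Ellis, W. J. Stirling and B. R. Webber, *QCD and Collider Physics*, Cambridge University Press (1996), table 7.1.

[18] F. A. Berends, R. Kleiss, P. De Causmaecker, R. Gastmans and T. T. Wu, Phys. Lett. B 103 (1981) 124; M. L. Mangano and S. J. Parke, Phys. Rept. 200 (1991) 301.

[19] H. Chen, I. Moult and H. X. Zhu, arXiv:2011.02492; Y.-L. Wang, J. Gao, Y.-Y. Li and H. X. Zhu, arXiv:2601.22248.
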